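# Totally wild representations and an effective local Langlands correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ arbitrary. Bushnell and Henniart reduced the description of the Langlands correspondence for $\mathrm{GL}_n(F)$ to the case of totally wild representations, which they took as given. We treat that case. Every totally wild representation of the Weil group is induced from $\chi\otimes\rho$, where $\chi$ is a character and $\rho$ has ramification bounded explicitly in terms of $n$. From $\chi$ and a type for $\rho$ we construct an inducing datum for the corresponding cuspidal representation. The description holds up to an unramified twist, and it is exact when the inducing field is a tower of extensions of degree $p$. For given $F$ and $n$, the infinitely many totally wild cases are thus reduced to a finite table, whose entries are computed by finite sums.

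---

Let $F$ be a finite extension of $\mathbb Q_p$ with Weil group $\mathcal W_F$. We write $\sigma\mapsto{}^L\sigma$ for the Langlands correspondence between irreducible smooth representations of $\mathcal W_F$ and irreducible cuspidal representations of the groups $\mathrm{GL}_n(F)$.

**1.** Call $\sigma$ *totally wild* if it remains irreducible on the wild inertia group $\mathcal P_F$. Its dimension is then a power of $p$. In [5], Bushnell and Henniart describe ${}^L\sigma$ for general $\sigma$, given the correspondence for totally wild representations over tame extensions of $F$. For each $n=p^k>1$, that hypothesis covers infinitely many representations, even up to twisting by characters.

Much is known in prime degree, through Kutzko [22] and Mœglin [23]. Ueda [26] has recently given a local construction for $n=p=3$, in which representations of large conductor are induced from the parameter field, with a correction. In arbitrary degree, the case of Swan conductor one is settled in [6] and [18]. The paper [7] relates simple characters to the ramification filtration. When the Swan conductor is prime to $p$, the paper [8] describes the restrictions of $\sigma$ to the ramification groups. None of these gives an inducing datum for ${}^L\sigma$ for a general totally wild $\sigma$.

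**2.** We begin with the Weil group. Let $v$ be the valuation of $\bar F$ with $v(p)=1$. For a finite extension $K/F$ and $x>0$, let $\mathcal R_K(x)$ be the ramification subgroup of $\mathcal W_K$, numbered so that its image in $K^\times$ is $\{u:v(u-1)\ge x\}$. Fix a character $\psi$ of $F$ which is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$, and put $\psi_K=\psi\circ\mathrm{Tr}_{K/F}$. A *logarithm* of a character $\chi$ of $K^\times$ is an element $\beta\in K$ such that
$$\chi(\exp y)=\psi_K(\beta y)\qquad\text{for } y\in K,\ v(y)\ge2 .$$
Every character has a logarithm, and every element of $K$ is a logarithm of some character.

**Definition.** Let $E/F$ be totally wildly ramified, let $\chi$ be a character of $E^\times$, and let $\rho$ be a totally wild representation of $\mathcal W_E$ of dimension $m$. Suppose $n=m[E{:}F]=p^k>1$, and put $N=3m^2(k+2)$. The triple $(E/F,\chi,\rho)$ is a *generic datum* if there are a logarithm $\beta$ of $\chi$ and a real number $a\ge 9N$ such that

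- (G1) $\rho$ is trivial on $\mathcal R_E(a)$;
- (G2) $v(\beta^s-\beta^t)\le-(a+5N)$ for any two distinct $F$-embeddings $s,t$ of $E$ in $\bar F$.

**Decomposition Theorem.** *Every totally wild representation of $\mathcal W_F$ of dimension $n=p^k>1$ has the form $\mathrm{Ind}_{E/F}\,\chi\otimes\rho$, for a generic datum with*
$$a\le C(n)=15\,n^2(k+2)^2 .$$

**3.** Take a generic datum. Set $H=\mathrm{GL}_m(E)\subset G=\mathrm{GL}_n(F)$ and $\tau=\chi\cdot{}^L\rho$. The representation $\tau$ is compactly induced from a pair $(\mathcal K,\Lambda)$, obtained by twisting an extended maximal simple type by $\chi$. The element $\beta$ determines a symplectic form on $\mathrm{Lie}\,G/\mathrm{Lie}\,H$. In §§2–3 we attach to this form a compact open subgroup $J$ of $G$, a Heisenberg representation $\eta$ of $J$, and a canonical Weil representation $\omega$ of $H$. We put
$$\mathbf I(\tau)=c\text{-Ind}_{\mathcal KJ}^G\,(\Lambda\ltimes\eta),\qquad (\Lambda\ltimes\eta)(hj)=\Lambda(h)\otimes\omega(h)\eta(j).$$

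Our main result identifies the Langlands parameter of this representation.

**Wild Comparison Theorem.** *Let $(E/F,\chi,\rho)$ be a generic datum. The representation $\sigma=\mathrm{Ind}_{E/F}\,\chi\otimes\rho$ is totally wild, $\mathbf I(\tau)$ is irreducible and cuspidal, and*
$${}^L\sigma=\nu\cdot\mathbf I(\tau)$$
*for an unramified character $\nu$ of $F^\times$ with $\nu^n=1$.*

*Let $T/F$ be any finite tame Galois extension such that $ET/T$ is a tower of cyclic extensions. Then $\nu$ is trivial on $\mathcal W_T$. In particular, $\nu=1$ whenever $E/F$ is a tower of extensions of degree $p$, Galois or not.*

For example, take $m=1$ and $\rho=1$, and suppose $v(\beta^s-\beta^t)\le-42(k+2)$ for $s\ne t$. Then ${}^L(\mathrm{Ind}_{E/F}\chi)$ is, up to the twist $\nu$, induced from the representation $\chi\ltimes\eta$ of $E^\times J$. For $m>1$, the representation $\rho$ is arbitrary subject to (G1). It may, for instance, be primitive.

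**4.** For given $F$ and $n$, there are finitely many fields $E$ of degree at most $n$. Over each of them, up to unramified twist, there are finitely many $\rho$ of dimension at most $n$ which are trivial on $\mathcal R_E(C(n))$. The two theorems therefore give the following.

**Finiteness Theorem.** *Fix $F$ and $n=p^k$. There is a finite set of pairs $(E,\rho)$ such that, for every totally wild $\sigma$ of dimension $n$, the representation ${}^L\sigma$ is an unramified twist of $\mathbf I(\chi\cdot{}^L\rho)$ for one of these pairs. The pair and the character $\chi$ are read off from $\sigma$ as in* 1.3.

Together with [5], this reduces the whole correspondence in dimension $n$, up to unramified twist, to a finite table. We show in 6.2 that the endo-classes in this table can be computed by finite sums.

The results fall short of a complete description in three ways. We have no closed form for the entries of the table. We do not determine $\nu$ in every case: the obstruction is descent through an unramified extension of degree $p$, as for the undetermined twist in [3] and [5, 7.8]. Finally, the method needs $F$ to have characteristic zero.

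**5.** The shape of the construction goes back to Howe [16] and Yu [28], and our intertwining arguments follow Howe and Moy [17]. Normalizing the construction by the Weil representation over $F$, rather than over the residue field, is an idea of Duflo [12] for real groups. It has been developed for tame $p$-adic groups by Fintzen and Kaletha [13], using the double covers of [19]. The use of character identities for cyclic extensions to identify a representation is due to Kazhdan [20], and is the method of [3] and [5].

The difficulty in the wild case is that the character of $\mathbf I(\tau)$ is accessible only at sufficiently regular elements. We avoid computing it. To *any* irreducible representation $\pi$ of $G$ we attach a finite-dimensional representation $R(\pi)$ of $\mathcal K$. A form of Harish-Chandra descent gives the trace of $R(\pi)$ at certain "good" elements of $\mathcal K$. The centre of $H$ acts on $R(\pi)$ by scalars, and most central translates of any element are good. The character identities for automorphic induction and base change can therefore be transferred to $R(\pi)$, with bounds independent of $\tau$.

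### Notation and conventions

Characters of $\mathcal W_K$ and of $K^\times$ are identified by class field theory. We write $\varpi_K$ for a prime element of $K$ and $\Theta_\pi$ for the character of $\pi$. Haar measures on compact groups have mass one. The letter $c$ denotes a non-zero constant whose value may change.

We use the following properties of the Langlands correspondence [14]. It respects twists and conductors. It takes determinants to central characters. For a cyclic extension, it takes restriction to base change [1] and induction to automorphic induction [15].

## 1. Logarithms and Galois representations

### 1.1

For a finite extension $K/F$ with different $\mathfrak D_{K/F}$, put
$$\partial_K=v(\mathfrak D_{K/F})-v(\varpi_F)+v(\varpi_K).$$
Then $0\le\partial_K\le v(e(K|F))$ by [24, III §6]. The character $\psi_K$ is trivial on a fractional ideal if and only if every element of the ideal has valuation $>-\partial_K$.

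In our numbering, $\mathcal R_F(x)\cap\mathcal W_K=\mathcal R_K(h(x))$, where $h$ is the Herbrand function [24, IV], [11]. We have $h(0)=0$, the slope of $h$ at $x$ is $(\mathcal R_F(x):\mathcal R_F(x)\cap\mathcal W_K)^{-1}$, and $h(x)=x-\partial_K$ for large $x$.

It follows that $\mathcal R_K(x)\subset\mathcal R_F(x)$, with equality if $K/F$ is tame. If $\mathcal R_F(x)\not\subset\mathcal W_K$, the slope is at most $\frac12$ on $(0,x)$, so that $x/2\le x-h(x)\le\partial_K$. Hence
$$\mathcal R_F(x)=\mathcal R_K(x-\partial_K)\qquad\text{for }x>2\partial_K. \tag{1.1.1}$$

### 1.2

If $\beta$ is a logarithm of $\chi$, it is also a logarithm of $\chi\circ\mathrm N_{K'/K}$ for every finite extension $K'/K$. Logarithms are additive in $\chi$ and compatible with conjugation by $\mathcal W_F$.

**Lemma.** *Let $\chi$ be a character of $K^\times$ with logarithm $\beta$, and let $x>\max(2\partial_K,\partial_K+2)$. Then $\chi$ is trivial on $\mathcal R_F(x)$ if and only if $v(\beta)>-x$.*

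*Proof.* By (1.1.1), the image of $\mathcal R_F(x)$ in $K^\times$ is $\exp\{y:v(y)\ge x-\partial_K\}$. So $\chi$ is trivial on it if and only if $v(\beta y)>-\partial_K$ for all such $y$. Since $v(\beta)$ and $\partial_K$ lie in $v(K^\times)$, this is the stated condition. ∎

### 1.3

We prove the Decomposition Theorem. An unramified twist of $\sigma$ has finite image, and finite $p$-groups are monomial. So there is a finite tame Galois extension $T/F$ such that $\sigma|_{\mathcal W_T}=\mathrm{Ind}_{M/T}\,\xi$, where $[M{:}T]=n$ and $\xi$ is a character. Let $\alpha\in M$ be a logarithm of $\xi$.

The composite of two $F$-conjugates of $M$ has degree at most $n^2$ over $T$, so it has $\partial\le2k$. Let $x>4k$. By 1.2, the stabilizer in $\mathcal W_F$ of the character $\xi|_{\mathcal R_F(x)}$ is
$$\mathcal W_{E_x}=\{g:v(g\alpha-\alpha)>-x\}.$$
By Clifford theory, $\sigma=\mathrm{Ind}_{E_x/F}\,\sigma_x$, where $\mathcal R_F(x)$ acts on $\sigma_x$ through $\xi$. Since $\sigma|_{\mathcal P_F}$ is irreducible, Mackey's formula shows that $E_x/F$ is totally wildly ramified and $\sigma_x$ is totally wild.

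The fields $E_x$ decrease as $x$ increases, and their degrees divide $p^k$. Put $N_0=3n^2(k+2)$ and $x_j=9N_0+j(5N_0+k)$. For some $j\le k$ we have $E_{x_j}=E_{x_{j+1}}$. Call this field $E$, and put
$$x=x_j,\qquad a=x+k,\qquad m=\dim\sigma_x .$$

Choose $\beta\in E$ such that $m\beta$ is a logarithm of $\det\sigma_x$. Choose a character $\chi$ of $E^\times$ with logarithm $\beta$, and put $\rho=\chi^{-1}\otimes\sigma_x$.

The characters $\det\sigma_x$ and $\xi^m$ agree on $\mathcal R_F(x)$. So $v(m\beta-m\alpha)>-x$, and therefore $v(\beta-\alpha)>-a$. By 1.2 again, $\rho$ is trivial on $\mathcal R_F(a)$, which contains $\mathcal R_E(a)$. If $g\notin\mathcal W_E$, then
$$v(g\beta-\beta)=v(g\alpha-\alpha)\le-x_{j+1}=-(a+5N_0).$$
Since $N\le N_0$, the datum $(E/F,\chi,\rho)$ is generic. Finally, $a\le9N_0+k(5N_0+k)+k\le5(k+2)N_0=C(n)$. ∎

## 2. A Heisenberg group and a Weil representation

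### 2.1

From now on we fix a generic datum, together with $\beta$ and $a$. Put
$$r=(a+5N)/2 .$$
Thus $r\ge7N$ and $a\ge r+2N$. Note also that $N\ge9$ and $N\ge2k+1$.

Besides (G1) and (G2), the arguments of §§2–5 use only these properties of $E/F$ and $\psi$:

- the extension $E/F$ is totally ramified, and $m[E{:}F]$ divides $p^k$;
- $\psi$ is trivial on elements of positive valuation;
- each field factor $M$ of $E\otimes_FE$ contains an element $y$ with $v(y)\ge-2k$ and $\psi(\mathrm{Tr}_{M/F}\,y)\neq1$.

Let $T/F$ be finite and tame, and let $T\subset K\subset ET$. By 1.1, these properties remain true, with the same $\beta,a,k,m,N$, for the extension $ET/K$ and the character $\psi_K$. Conditions (G1) and (G2) remain true for the restrictions of $\chi$ and $\rho$ to $\mathcal W_{ET}$. We make such changes of base field freely.

Let $V=E^m$, $A=\mathrm{End}_FV$, $B=\mathrm{End}_EV$, $G=A^\times$ and $H=B^\times$. We write $\mathrm{tr}$ for the $F$-trace on $A$.

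By [9], ${}^L\rho=c\text{-Ind}_{\mathcal K}^H\Lambda_0$ for an extended maximal simple type $(\mathcal K,\Lambda_0)$, unique up to conjugacy. The intertwining of $\Lambda_0$ in $H$ is $\mathcal K$, and $\mathcal K$ normalizes a hereditary order in $B$. If $m=1$, then $\mathcal K=E^\times$. Put $\Lambda=\chi\circ\det_E\otimes\Lambda_0$, so that $\tau=c\text{-Ind}_{\mathcal K}^H\Lambda$.

The lattice chain of the order defines an additive $E$-norm on $V$, which $\mathcal K$ preserves up to additive constants. We denote the associated operator norms by $v$. Since the correspondence preserves conductors, (G1) says that $\Lambda_0$ is trivial on $1+\{X\in B:v(X)\ge a\}$. Hence
$$\Lambda(\exp X)=\psi(\mathrm{tr}\,\beta X)\qquad\text{for }X\in B,\ v(X)\ge a. \tag{2.1.1}$$

### 2.2

Write $E\otimes_FE=E\times L$. The algebra $A$ is a free $E\otimes_FE$-module, by left and right multiplication. It splits accordingly as $A=B\oplus Q$, and we write $X=X_B+X_Q$.

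We have $V\otimes_F\bar F=\bigoplus_sV_s$, where $s$ runs over the $F$-embeddings of $E$. Each $V_s$ inherits a norm. An element $X\in A$ has blocks $X_{st}:V_t\to V_s$. The diagonal blocks make up $X_B$ and the others make up $X_Q$.

Put $r_{st}=-\frac12v(\beta^s-\beta^t)$ for $s\ne t$, and $r_{ss}=r$. Then $r\le r_{su}\le\max(r_{st},r_{tu})$ for all $s,t,u$. Define
$$w(X)=\min_{s,t}\,\big(v(X_{st})-r_{st}+r\big),$$
$$\langle X,Y\rangle=\mathrm{tr}(\beta[X,Y])=\sum_{s\ne t}(\beta^s-\beta^t)\,\mathrm{tr}(X_{st}Y_{ts}).$$
The form is symplectic on $Q$ and has radical $B$. The norm $w$ is invariant under conjugation by $\mathcal K$, and
$$w(XY)\ge w(X)+w(Y),\qquad v(\langle X,Y\rangle)\ge w(X)+w(Y)-2r. \tag{2.2.1}$$
Write $A_x$, $B_x$, $Q_x$ for the lattices where $w\ge x$.

We also need bounds in the opposite direction:

**(2.2.2)** *If $0\ne X\in Q$, there is $Y\in Q$ with $w(X)+w(Y)\ge2r-2k$ and $\psi(\langle X,Y\rangle)\ne1$. If $0\ne X\in B$, there is $Y\in B$ with $w(X)+w(Y)\ge-2k$ and $\psi(\mathrm{tr}\,XY)\ne1$.*

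To see this, use a basis of $V$ splitting the norm to write $X$ as a matrix over $E\otimes_FE$. Select a component of an entry at which $w(X)$ is attained. Take $Y$ with a single non-zero component, in the transposed position, and apply the third property of 2.1.

### 2.3

Put $\mathfrak l_+=Q_{r+1}$. Let $\mathfrak l$ be its dual lattice in $Q$ for $\psi(\langle\,,\rangle)$. By (2.2.1) and (2.2.2),
$$\mathfrak l_+\subset\mathfrak l\subset Q_{r-N}.$$
Define
$$\mathfrak j_+=B_a+\mathfrak l_+,\qquad \mathfrak j=B_a+\mathfrak l,\qquad \mathfrak n=B_a+Q_{r-2N}.$$
On $\mathfrak n$ we have $w\ge r-2N$, so a product of two elements of $\mathfrak n$ lies in $A_{a+N}$. Also $A_{a+N-1}\subset\mathfrak j_+$. Therefore
$$J_+=\exp\mathfrak j_+=1+\mathfrak j_+,\qquad J=\exp\mathfrak j=1+\mathfrak j$$
are compact open subgroups of $G$, normalized by $\mathcal K$. Their intersection with $H$ is $H_a=\exp B_a$.

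**Lemma.** *For $X,Y\in\mathfrak n$, we have $e^Xe^Y=e^{X+Y+W}$, where $W\in A_{a+N-1}$ and*
$$\psi(\mathrm{tr}\,\beta W)=\psi(\tfrac12\langle X,Y\rangle).$$
*Moreover, $\psi(\frac12\langle A_{a+N-1},\mathfrak n\rangle)=1$.*

*Proof.* The term of degree $j$ in the Campbell–Hausdorff series is a combination of brackets of length $j$, with coefficients of valuation at least $1-j$ [2, II §8]. This gives $W\in A_{a+N-1}$. By (2.2.1), the contribution of that term to $\mathrm{tr}\,\beta W$ has valuation at least $j(r-2N)-2r+1-j$, which is positive for $j\ge3$. For the last assertion, the valuation in question is at least $r-6N-2>0$. ∎

Let $(\varrho,\mathcal S)$ be the smooth Heisenberg representation of $Q$, normalized by
$$\varrho(X)\varrho(Y)=\psi(\tfrac12\langle X,Y\rangle)\,\varrho(X+Y).$$
Its restriction to $\mathfrak l_+$ is a true representation. Let $\mathcal S_0$ be the space of $\mathfrak l_+$-fixed vectors and $e_0$ the projection onto it. The space $\mathcal S_0$ is finite-dimensional and irreducible under $\varrho(\mathfrak l)$. By the lemma,
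$$\theta(e^X)=\psi(\mathrm{tr}\,\beta X),\quad X\in\mathfrak j_+,\qquad\qquad \eta(e^X)=\psi(\mathrm{tr}\,\beta X)\,\varrho(X_Q)|_{\mathcal S_0},\quad X\in\mathfrak j,$$
define a character of $J_+$ and a representation of $J$. The commutator pairing on $J/J_+\cong\mathfrak l/\mathfrak l_+$ is non-degenerate, so $\eta$ is the only irreducible representation of $J$ containing $\theta$.

### 2.4

Let $g\in\mathrm{Sp}(Q)$, with $g-1$ invertible. Define a quadratic form $q_g$ and an operator $\mathsf G(g)$ on $\mathcal S$ by
$$q_g((g-1)Y)=\tfrac12\langle Y,gY\rangle,\qquad \mathsf G(g)=|\det(g-1)|^{-1/2}\int_Q\psi(q_g(X))\,\varrho(X)\,dX ,$$
the measure being self-dual. We use the following standard facts; see [25].

1. $\mathsf G(g)$ is unitary, and $\mathsf G(g)\varrho(X)\mathsf G(g)^{-1}=\varrho(gX)$.
2. If $g_1g_2-1$ is also invertible, then $\mathsf G(g_1)\mathsf G(g_2)=\gamma(q_{g_1}+q_{g_2})\,\mathsf G(g_1g_2)$. Here $\gamma$ is the Weil index, an eighth root of unity.
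3. For $f\in C_c^\infty(Q)$, the trace of $\mathsf G(g)\int f(X)\varrho(X)\,dX$ is $|\det(g-1)|^{-1/2}\int f(X)\psi(q_g(X))\,dX$.

Exchanging the factors of $E\otimes_FE$ gives an involution of $L$, with fixed algebra $L^+$. Let $\kappa$ be the character of $(L^+)^\times$ attached to the quadratic étale algebra $L/L^+$. The form $\langle\,,\rangle$ is the trace of a skew-Hermitian form on the free $L$-module $Q$. Conjugation by $H$ lies in its unitary group $\mathrm U(Q)$.

Choose a unitary character $\xi$ of $L^\times$ extending $\kappa$. The next lemma is a form of Kudla's splitting [21]. It holds for any free skew-Hermitian $L$-module.

**Lemma.** *There is a representation $\omega_\xi$ of $\mathrm U(Q)$ on $\mathcal S$ such that $\omega_\xi(g)=c\,\xi(\det_L(g-1))\,\mathsf G(g)$ whenever $g-1$ is invertible.*

*Proof.* We have $q_g(X)=\frac14\langle(g+1)(g-1)^{-1}X,X\rangle$. Hence $(q_{g_1}+q_{g_2})(X)=\frac12\langle MX,X\rangle$, where
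$$M=1+(g_1-1)^{-1}+(g_2-1)^{-1}=(g_1-1)^{-1}(g_1g_2-1)(g_2-1)^{-1}.$$
This is the trace of a Hermitian form whose determinant is a constant times $\det_LM$. In a fixed rank, the Weil index of such a form is a constant times $\kappa$ of its determinant. So $\gamma(q_{g_1}+q_{g_2})=c_0\,\xi(\det_LM)$ for a constant $c_0$.

With $c=c_0^{-1}$, the stated formula is therefore multiplicative wherever it is defined. It extends uniquely to a homomorphism on $\mathrm U(Q)$, by [27, §42, Lemme 6]. ∎

For $h\in H$, put
$$D(h)=\det\nolimits_L(\mathrm{Ad}\,h-1\mid Q),\qquad \mathrm{Res}(h)=D(h)\,(1\otimes\det\nolimits_Eh)^m .$$
The $(s,t)$-component of $\mathrm{Res}(h)$ is $\prod(\lambda-\mu)$, where $\lambda$ and $\mu$ run over the eigenvalues of $h$ on $V_s$ and $V_t$. If $\Delta=\beta\otimes1-1\otimes\beta$, it follows that $\mathrm{Res}(h)\Delta^{-m}\in L^+$. Define
$$\omega(h)=\xi(1\otimes\det\nolimits_Eh)^m\,\omega_\xi(\mathrm{Ad}\,h).$$
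When $D(h)$ is invertible,
$$\omega(h)=c_1\,\kappa(\mathrm{Res}(h)\Delta^{-m})\,\mathsf G(\mathrm{Ad}\,h). \tag{2.4.1}$$
Only one constant $c_1$ makes (2.4.1) multiplicative, and by (2) it is an eighth root of unity. In particular, $\omega$ does not depend on $\xi$. We put
$$\Omega(h)=c_1\,\kappa(\mathrm{Res}(h)\Delta^{-m})\,|\mathrm N_{L/F}D(h)|^{-1/2}. \tag{2.4.2}$$

An element $z\in F^\times$ acts in $\omega$ by the scalar $\kappa(z)^m$. The character $\kappa|_{F^\times}$ corresponds to the transfer of $\kappa$ to $\mathcal W_F$. That transfer is the parity of the number of inversions in the action on the embeddings of $E$. Hence
$$\omega(z)=d_{E/F}(z)^m,\qquad z\in F^\times,\quad d_{E/F}=\det\mathrm{Ind}_{E/F}1. \tag{2.4.3}$$

### 2.5

The group $\mathcal K$ preserves $\mathfrak l_+$, so $\omega(\mathcal K)$ preserves $\mathcal S_0$.

**Lemma.** *The group $H_a$ acts trivially on $\mathcal S_0$.*

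*Proof.* Let $z\in\exp B_{a-3}$ and $X\in\mathfrak l$. By (2.2.1), the operators $\varrho(zXz^{-1})$ and $\varrho(X)$ agree on $\mathcal S_0$. So $\exp B_{a-3}$ acts on $\mathcal S_0$ by a character $\epsilon$.

If $D(z)$ is invertible, 2.4(3) gives
$$\epsilon(z)\dim\mathcal S_0=\Omega(z)\int_{\mathfrak l_+}\psi(q_{\mathrm{Ad}\,z}(X))\,dX .$$
A non-zero quadratic Gauss sum on a finite abelian group is a positive multiple of an eighth root of unity. Hence $\epsilon(z)^8=1$. Such elements $z$ form a dense open subset of $\exp B_{a-3}$, so they generate it. Every element of $H_a$ is an eighth power in $\exp B_{a-3}$, and the lemma follows. ∎

## 3. Cuspidal representations

### 3.1

By (2.1.1) and 2.5, the formula
$$(\Lambda\ltimes\eta)(hj)=\Lambda(h)\otimes\omega(h)\eta(j),\qquad h\in\mathcal K,\ j\in J,$$
defines an irreducible representation of $\mathcal KJ$. We put $\mathbf I(\tau)=c\text{-Ind}_{\mathcal KJ}^G(\Lambda\ltimes\eta)$. When the base field is $K$, we write $\mathbf I_K(\tau)$, and we use the subscript $K$ on the other objects in the same way. In particular, $\mathbf I_E(\tau)=\tau$.

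### 3.2

**Proposition.**

1. *Any element of $G$ which intertwines $\theta$ lies in $JHJ$.*
2. *Let $F\subset K\subset E$, and let $G_K$ be the centralizer of $K$ in $G$. Any element of $G$ which normalizes $K$ and intertwines $\theta_K$ lies in $G_K$.*

*Proof.* Let $\mathfrak j_+^*$ be the dual of $\mathfrak j_+$ for $\psi\circ\mathrm{tr}$. By (2.2.2), $\mathfrak j_+^*\subset B_{-a-2k}+[\beta,\mathfrak l]$. If $g$ intertwines $\theta$, then $g(\beta+\mathfrak j_+^*)g^{-1}$ meets $\beta+\mathfrak j_+^*$.

We show that every element $\beta+b+[\beta,X]$, with $b\in B_{-a-2k}$ and $X\in\mathfrak l$, is $J$-conjugate to an element of $\beta+B_{-a-2k}$. For $Y\in Q$ and $b'\in B$, the equation
$$(\beta+b+[\beta,X])(1+Y)=(1+Y)(\beta+b')$$
is equivalent to the pair of equations
$$b'=b+([\beta,X]Y)_B,\qquad Y=-X+(\mathrm{ad}\,\beta)^{-1}\big(Yb'-bY-([\beta,X]Y)_Q\big). \tag{3.2.1}$$
For $X,Y\in Q$, inspection of blocks gives
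$$w\big((\mathrm{ad}\,\beta)^{-1}Y\big)\ge w(Y)+2r,\qquad w\big(([\beta,X]Y)_B\big)\ge w(X)+w(Y)-2r,$$
$$w\big((\mathrm{ad}\,\beta)^{-1}([\beta,X]Y)_Q\big)\ge w(X)+w(Y).$$
The last inequality uses $r_{st}+r\le r_{su}+r_{tu}$.

For $Y\in\mathfrak l$, the first equation in (3.2.1) thus gives $b'\in B_{-a-2k}$. Since $2r-a-2k=5N-2k$, the right side of the second equation is a contraction of $-X+\mathfrak l_+$ into itself. Its fixed point $Y$ has $1+Y\in J$, as required.

After changing $g$ within $JgJ$, we therefore have $g(\beta+b_1)g^{-1}=\beta+b_2$ with $b_i\in B_{-a-2k}$. The eigenvalues $\lambda$ of $\beta+b_i$ on $V_s$ satisfy $v(\lambda-\beta^s)>-2r$. By (G2), these discs are disjoint for distinct $s$. So $g$ preserves every $V_s$, and $g\in H$. This proves (1).

In (2), conjugation by $g$ preserves the centralizer $A_K$ of $K$ and the pairing $\psi\circ\mathrm{tr}$ on it. Apply the first part of the argument in $A_K$, and the eigenvalue argument in $A$. This gives $g\in J_KHJ_K\subset G_K$. ∎

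### 3.3

Let $\pi$ be an irreducible smooth representation of $G$, and put
$$R(\pi)=\mathrm{Hom}_J(\eta,\pi).$$
This is a finite-dimensional representation of $\mathcal K$, under $h\cdot f=\pi(h)f\,\omega(h)^{-1}$. The $\theta$-isotypic space of $\pi$ is $R(\pi)\otimes\mathcal S_0$. Let $e_\theta$ be the projection onto it.

**Proposition.**

1. *The representation $\mathbf I(\tau)$ is irreducible and cuspidal.*
2. *The representation $\Lambda$ occurs in $R(\pi)$ if and only if $\pi\cong\mathbf I(\tau)$. It then occurs exactly once.*
3. *The centre $E^\times$ of $H$ acts on $R(\pi)$ by scalars. Any operator on $\pi$ which commutes with $\pi(H)$ and $\pi(J)$ also acts on $R(\pi)$ by a scalar.*

*Proof.* Let $h\in H$, and put $\mathfrak l'=h^{-1}\mathfrak lh$ and $\mathfrak l'_+=h^{-1}\mathfrak l_+h$. We first prove:

**(3.3.1)** *If $x\in\mathrm{End}\,\mathcal S_0$ satisfies $x\varrho(X)=\varrho(hXh^{-1})x$ for all $X\in\mathfrak l\cap\mathfrak l'$, then $x$ is a multiple of $e_0\,\omega(h)e_0$.*

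Let $e_0'$ be the projection onto the $\mathfrak l'_+$-fixed vectors. The map $\omega(h)^{-1}x:\mathcal S_0\to e_0'\mathcal S$ commutes with $\varrho(\mathfrak l\cap\mathfrak l')$. Since $\varrho$ is irreducible, this map is a combination of the maps $e_0'\varrho(U)e_0$, for $U\in Q$. Conjugation by $\varrho(X)$, $X\in\mathfrak l\cap\mathfrak l'$, multiplies such a map by $\psi(\langle X,U\rangle)$. So only the terms with $U\in\mathfrak l_++\mathfrak l_+'$ are needed, and these are multiples of $e_0'e_0$. This proves (3.3.1).

By 3.2, an element intertwining $\Lambda\ltimes\eta$ may be assumed to be some $h\in H$. By (3.3.1), an intertwining operator has the form $y\otimes e_0\omega(h)e_0$. Then $y$ intertwines $\Lambda$, so $h\in\mathcal K$. The usual criterion [4, 11.4] gives (1), and Frobenius reciprocity gives (2).

For (3), suppose $R(\pi)\ne0$. By 3.2, the space $R(\pi)\otimes\mathcal S_0$ is irreducible under the operators $\pi(j)$, $j\in J$, and $e_\theta\pi(h)e_\theta$, $h\in H$. The second assertion follows from Schur's lemma.

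By (3.3.1), $e_\theta\pi(h)e_\theta$ lies in $\mathrm{End}\,R(\pi)\otimes e_0\omega(h)e_0$. For $z\in E^\times$, it therefore commutes with $1\otimes\omega(z)$, as well as with $\pi(z)$. The operator $\pi(z)(1\otimes\omega(z))^{-1}$ also commutes with $\pi(J)$. So it is scalar, and it is the operator by which $z$ acts on $R(\pi)$. ∎

## 4. Descent of characters

### 4.1

Call $h\in H$ *good* if every component of $D(h)\in L$ has valuation at most $N$. This depends only on the conjugacy class of $h$.

Let $h\in\mathcal K$ be good. For each field factor of $L$, the map $\mathrm{Ad}\,h$ is an isometry of the corresponding summand of $Q$. Cramer's rule gives
$$w\big((\mathrm{Ad}\,h-1)Y\big)\le w(Y)+N,\qquad Y\in Q. \tag{4.1.1}$$
For $z\in H_a$, it follows that each component of $D(hz)/D(h)-1$ has valuation at least $a-N$. So $hz$ is good, and $\Omega(hz)=\Omega(h)$.

Let $Z\cong\mathbb Z_p$ be the subgroup $\{\exp(jp^3\varpi_E):j\in\mathbb Z_p\}$ of $E^\times$.

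**Lemma.** *For every $h\in H$, the set $S(h)=\{z\in Z:zh\text{ is good}\}$ has measure at least $7/8$.*

*Proof.* If $z=\exp(jp^3\varpi_E)$, each eigenvalue of $\mathrm{Ad}(zh)$ on $Q$ has the form $\lambda\exp(j\mu)$. Here $\lambda$ is independent of $j$, and $\mu=p^3(\varpi_E^s-\varpi_E^t)$ with $s\ne t$. We have $v(\mu)\le3+v(\mathfrak D_{E/F})\le k+4$.

Any two values of $j$ with $v(\lambda\exp(j\mu)-1)>3k+6$ are therefore congruent modulo $p^{2k+3}$. There are fewer than $p^{2k}$ eigenvalues. So outside a set of measure at most $p^{-3}$, every component of $D(zh)$ has valuation at most $m^2(3k+6)=N$. ∎

### 4.2

**Proposition.** *Let $\pi$ be an irreducible smooth representation of $G$, and let $h\in\mathcal K$ be good. Then*
$$\Omega(h)\,\mathrm{tr}\big(h\mid R(\pi)\big)=\int_{H_a}\Theta_\pi(hz)\,\theta(z)^{-1}\,dz .$$

*Proof.* The operators $\varrho(U)$, $U\in\mathfrak l$, span $\mathrm{End}\,\mathcal S_0$. So we may fix $U\in\mathfrak l$ with $\mathrm{tr}(\omega(h)\varrho(U)e_0)\ne0$. Since $\Theta_\pi$ is locally integrable,
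$$\mathrm{tr}\big(h\mid R(\pi)\big)\ \mathrm{tr}\big(\omega(h)\varrho(U)e_0\big)=\int_{J_+}\Theta_\pi(he^Uj)\,\theta(j)^{-1}\,dj. \tag{4.2.1}$$

For $X\in U+\mathfrak l_+$, define $Y,Y'\in Q$ by $Y'=h^{-1}Yh$ and $Y-Y'=X$. By (4.1.1), $Y$ and $Y'$ lie in $\mathfrak n$. For $b\in B_a$, the lemma of 2.3 gives
$$e^{-Y}\,he^b\,e^Y=h\,e^{-Y'}e^be^Y=h\exp\big(X+b+W(X+b)\big),$$
where $W$ takes values in $\mathfrak j_+$.

The Campbell–Hausdorff series and (4.1.1) show that
$$w\big(W(P)-W(P')\big)\ge w(P-P')+r-3N-1,\qquad P,P'\in U+\mathfrak j_+ .$$
So $P\mapsto P+W(P)$ is an isometry of $U+\mathfrak j_+$ into itself. It therefore permutes the cosets of each lattice $A_x\subset\mathfrak j_+$, and is a measure-preserving bijection. Thus
$$(X,z)\longmapsto j=e^{-U}e^{-Y'}z\,e^Y$$
is a measure-preserving bijection $(U+\mathfrak l_+)\times H_a\to J_+$. The element $he^Uj$ is conjugate to $hz$.

Define a scalar $\varepsilon(X)$ by $\varrho(-U)\varrho(-Y')\varrho(Y)=\varepsilon(X)\varrho(X-U)$. By 2.3, $\theta(j)=\varepsilon(X)\theta(z)$. The right side of (4.2.1) is therefore
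$$\int_{U+\mathfrak l_+}\varepsilon(X)^{-1}dX\ \cdot\int_{H_a}\Theta_\pi(hz)\,\theta(z)^{-1}dz .$$

On the other hand, $\frac12\langle Y',Y\rangle=q_{\mathrm{Ad}\,h}(X)$. Hence
$$\varrho(U)e_0=\int_{U+\mathfrak l_+}\varrho(U)\varrho(X-U)\,dX=\int_{U+\mathfrak l_+}\varepsilon(X)^{-1}\,\psi(-q_{\mathrm{Ad}\,h}(X))\,\varrho(X)\,dX .$$
By 2.4(3), $\mathrm{tr}(\omega(h)\varrho(U)e_0)=\Omega(h)\int\varepsilon(X)^{-1}dX$. The last integral is thus non-zero, and we cancel it in (4.2.1). ∎

*Remark.* Of the function $\Theta_\pi$, the proof uses only local integrability and invariance under conjugation by the elements $e^Y$. Of the element $h$, it uses only (4.1.1) and the fact that $\mathrm{Ad}\,h$ preserves $w$, $B$, $Q$ and $\theta$. It therefore applies to the twisted characters of §5, which are locally integrable by [10] and [15].

### 4.3

For $u\in Z$, define a class function $\phi_u$ on $H$ by
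$$\phi_u(h)=\begin{cases}\mathrm{vol}\big(S(h)\cap u^{-1}S(h)\big)^{-1}&\text{if }1,u\in S(h),\\ 0&\text{otherwise.}\end{cases}$$
By 4.1, this function is bounded, is supported on good elements, and is $H_a$-invariant on $\mathcal K$. Since $S(zh)=z^{-1}S(h)$, it satisfies
$$\int_Z\phi_u(zh)\,dz=1,\qquad \phi_{u^{-1}}(uh)=\phi_u(h). \tag{4.3.1}$$

Twisting $\tau$ by an unramified character twists $\mathbf I(\tau)$ in the corresponding way. So we assume from now on that $\tau$ is unitary.

Let $\ell$ be a prime, and let $Z_1$ be the group generated by $p^{2\ell}\in F^\times$. Let $\mathcal K'$ be an open subgroup of $\mathcal K$ containing $ZZ_1H_a$. Suppose that the central characters of $\pi$ and $\tau$ agree on $Z_1$. Put
$$[\pi]_u=\int_{\mathcal K'/Z_1}\phi_u(h)\ \mathrm{tr}\big(h\mid R(\pi)\big)\ \overline{\mathrm{tr}\,\Lambda(h)}\,dh .$$

**Lemma.** *If $[\pi]_u$ is non-zero and independent of $u\in Z$, then $R(\pi)$ and $\Lambda$ have a common constituent on $\mathcal K'$.*

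*Proof.* By 3.3, the group $Z$ acts on $R(\pi)$ and on $\Lambda$ by characters. Let $\zeta$ be their quotient. The second relation in (4.3.1) gives $[\pi]_{u^{-1}}=\zeta(u)[\pi]_u$, so $\zeta$ is trivial. By the first relation, $[\pi]_u$ is then the inner product of the two characters on $\mathcal K'/Z_1$. ∎

### 4.4

By 4.2 and (2.1.1),
$$[\pi]_u=\int_{\mathcal K'/Z_1}\phi_u(h)\,\Omega(h)^{-1}\,\Theta_\pi(h)\ \overline{\mathrm{tr}\,\Lambda(h)}\,dh. \tag{4.4.1}$$
Extended by zero, the function $\mathrm{tr}\,\Lambda$ is a sum of matrix coefficients of the cuspidal representation $\tau$. Its orbital integrals therefore vanish at non-elliptic regular elements of $H$, and at elliptic regular elements they are a fixed multiple of $\Theta_\tau$.

Suppose $\mathcal K'=\mathcal K\cap H'$, where $H'$ is a normal subgroup of finite index in $H$. Weyl's integration formula then gives
$$[\pi]_u=c\int_{\rm ell}\phi_u\,\Omega^{-1}\,\Theta_\pi\ \overline{\Theta_\tau}, \tag{4.4.2}$$
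the integral being over the elliptic regular conjugacy classes of $H$ lying in $H'$, modulo $Z_1$. The constant depends on neither $u$ nor $\pi$. A good element which is elliptic regular in $H$ is also elliptic regular in $G$.

## 5. Cyclic extensions

### 5.1

Let $K/F$ be cyclic of degree $p$, with $K\subset E$ and Galois group $\Gamma$. Let $\varkappa$ be a character of $F^\times$ with kernel $\mathrm N_{K/F}K^\times$.

**Proposition.** *The representation $\mathbf I_F(\tau)$ is automorphically induced from $\mathbf I_K(\tau)$.*

*Proof.* Let $\pi_K=\mathbf I_K(\tau)$, and let $\pi$ be automorphically induced from it. We recall the defining relation [15]. There is an operator $\Phi$ on $\pi$ with $\Phi\pi(g)=\varkappa(\det g)\pi(g)\Phi$. The twisted character $\Theta^\varkappa$, given by the traces of the operators $\pi(f)\Phi$, satisfies
$$\Theta^\varkappa(x)=c\,\delta(x)\sum_{\gamma\in\Gamma}\Theta_{\pi_K^\gamma}(x) \tag{5.1.1}$$
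for $x\in G_K$ elliptic regular in $G$. The transfer factor is
$$\delta(x)=\varkappa\big(e\,\tilde\Delta(x)\big)\,\big|\det(\mathrm{Ad}\,x-1\mid A/A_K)\big|^{-1/2}.$$
Here $e\in K^\times$ is a constant, and $\tilde\Delta(x)=\prod_{i<j}\mathrm r(\gamma^ix,\gamma^jx)$. In this product $\gamma$ generates $\Gamma$, and $\mathrm r$ is the resultant of characteristic polynomials over $K$.

We first show that, for good $h\in H$,
$$\delta(h)=c\,\Omega(h)/\Omega_K(h). \tag{5.1.2}$$
Write $L=L_K\times L'$, where $L'$ corresponds to the pairs of embeddings $(s,t)$ which differ on $K$. The absolute values on the two sides of (5.1.2) agree, and it remains to compare the other factors.

Suppose $p$ is odd. No element of $\mathcal W_F$ exchanges two distinct embeddings of $K$, so $L'/L'^+$ is split and $\kappa$ is trivial there. Also
$$\tilde\Delta(h)=\pm\,\mathrm N_{K/F}\prod_{j=1}^{(p-1)/2}\mathrm r(h,\gamma^jh),$$
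and $\varkappa(-1)=1$. So both factors are constant.

Suppose $p=2$. Then $L'=L'^+\otimes_FK$, so the restriction of $\kappa$ to $L'^+$ is $\varkappa\circ\mathrm N_{L'^+/F}$. The norm from $L'$ to $K$ of the $L'$-component of $\mathrm{Res}(h)$ is $\tilde\Delta(h)$. This proves (5.1.2).

The character $\varkappa\circ\det$ is trivial on $H$. It is trivial on $J$, whose determinants are $p$-th powers, and on the elements $e^Y$ of 4.2, which have determinant $1$. By 3.3, $\Phi$ therefore acts on $R(\pi)$ by a non-zero scalar. So 4.2 and 4.4 hold, up to this scalar, with $\Theta^\varkappa$ in place of $\Theta_\pi$.

An element which is good over $F$ is good over $K$. We use the functions $\phi_u$ defined over $F$ for both base fields, and we take $\ell=p$ and $\mathcal K'=\mathcal K$. The central characters of $\pi$, $\pi_K^\gamma$ and $\tau$ agree on squares in $F^\times$. Combining (4.4.2), (5.1.1) and (5.1.2), we get
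$$[\pi]_u=c\sum_{\gamma\in\Gamma}\,[\pi_K^\gamma]_u ,$$
where the terms on the right are formed with $R_K$.

The representation $\pi_K$ contains $\theta_K$. If $\pi_K^\gamma$ also contains it, then some element of $G$ inducing $\gamma^{\pm1}$ on $K$ intertwines $\theta_K$. By 3.2(2), this forces $\gamma=1$. So only the term $\gamma=1$ survives.

By 3.3, $R_K(\pi_K)$ contains $\Lambda$ once, and $E^\times$ acts on both by the same character. By (4.3.1), $[\pi_K]_u=1$ for all $u$. The lemma of 4.3 now shows that $R(\pi)$ contains $\Lambda$, and 3.3 gives $\pi\cong\mathbf I_F(\tau)$. ∎

### 5.2

Let $T/F$ be tame and cyclic of prime degree $\ell$, with Galois group $\Gamma=\langle\varsigma\rangle$. We allow $\ell=p$. Let $\tau_T$ be the base change of $\tau$ to $H_T=\mathrm{GL}_m(ET)$. It is cuspidal, since $\rho$ is totally wild. The constructions above apply to $\tau_T$, with the same $\beta$ and $a$. Here $G_T=\mathrm{GL}_n(T)$.

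**Proposition.** *The representation $\mathbf I_T(\tau_T)$ is the base change of $\mathbf I_F(\tau)$.*

*Proof.* We first extend all the objects to $\tilde H=H_T\rtimes\Gamma$. Choose an extension $\tilde\tau$ of $\tau_T$ to $\tilde H$. Let $\tilde{\mathcal K}$ be the stabilizer in $\tilde H$ of the pair $(\mathcal K_T,\Lambda_T)$. This pair is unique up to conjugacy, so $\tilde{\mathcal K}$ maps onto $\Gamma$. Therefore $\tilde\tau$ is induced from an extension $\tilde\Lambda$ of $\Lambda_T$ to $\tilde{\mathcal K}$. The group $\tilde{\mathcal K}$ normalizes the hereditary order of the type and fixes $\beta$. So it preserves $w$, $J_T$ and $\theta_T$.

View $Q_T=Q\otimes_FT$ as a skew-Hermitian $L$-module. The group $\tilde H$ acts on it through the unitary group. Using the lemma of 2.4, define
$$\omega(y\gamma)=\xi\big(1\otimes\mathrm N_{ET/E}\det y\big)^m\,\omega_\xi\big(\mathrm{Ad}(y\gamma)\big),\qquad y\in H_T,\ \gamma\in\Gamma .$$
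On $H_T$ this has the form (2.4.1) for the extension $ET/T$. So it extends the representation $\omega$ attached to $ET/T$.

Let $g\in H_T\varsigma$. The element $g^\ell$ is conjugate to an element $\mathcal Ng\in H$, its norm. Since $\mathrm{Ad}\,g$ is $\varsigma$-semilinear,
$$\det\nolimits_L(\mathrm{Ad}\,g-1\mid Q_T)=\pm D(\mathcal Ng).$$
It follows that $\Omega(g)=c\,\Omega(\mathcal Ng)$, where $\Omega(g)$ is defined from $\omega(g)$ as in (2.4.2). It also follows that (4.1.1) holds for $g\in\tilde{\mathcal K}\cap H_T\varsigma$ when $\mathcal Ng$ is good.

Inducing $\tilde\Lambda\ltimes\eta_T$ to $G_T\rtimes\Gamma$ gives an extension $\tilde\Pi$ of $\Pi=\mathbf I_T(\tau_T)$. In particular, $\Pi$ is $\Gamma$-stable. By [1, I §6], it is the base change of a cuspidal representation $\pi$ of $G$. The Shintani relations read
$$\Theta_{\tilde\Pi}(g)=c\,\Theta_\pi(\mathcal Ng),\qquad\Theta_{\tilde\tau}(g)=c\,\Theta_\tau(\mathcal Ng), \tag{5.2.1}$$
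for regular $g$ in $G_T\varsigma$ and $H_T\varsigma$ respectively. The central characters of $\pi$ and $\tau$ agree on $p^{2\ell}=\mathrm N_{T/F}(p^2)$.

Consider the average, over $g\in\tilde{\mathcal K}\cap H_T\varsigma$ modulo $p^{2\mathbb Z}$, of the function
$$\phi_u(\mathcal Ng)\ \mathrm{tr}\big(g\mid R(\tilde\Pi)\big)\ \overline{\mathrm{tr}\,\tilde\Lambda(g)}. \tag{5.2.2}$$
We evaluate it in two ways.

First, every $z\in Z$ is the norm of the element $\exp(\ell^{-1}\log z)$ of $E^\times$. By 3.3, the product of the two traces is invariant under $E^\times$. So (4.3.1) allows us to omit the factor $\phi_u$. The $\Lambda_T$-isotypic part of $R(\tilde\Pi)$ is $\tilde\Lambda$, so the average equals $1$.

Second, by 4.2 we may replace $\mathrm{tr}(g\mid R(\tilde\Pi))$ by $\Omega(g)^{-1}\Theta_{\tilde\Pi}(g)$, as in (4.4.1). The twisted orbital integrals of $\mathrm{tr}\,\tilde\Lambda$ vanish at regular elements with non-elliptic norm. At elements with elliptic norm, they are a fixed multiple of $\Theta_{\tilde\tau}$. By the twisted Weyl integration formula [1, I §4] and (5.2.1), the average of (5.2.2) is therefore
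$$c\int\phi_u\,\Omega^{-1}\,\Theta_\pi\ \overline{\Theta_\tau},$$
taken over the elliptic regular classes of $H$ which are norms, modulo $Z_1$.

Let $\varkappa$ be a character of $F^\times$ with kernel $\mathrm N_{T/F}T^\times$. An elliptic regular element of $H$ is a norm if and only if it lies in the kernel $H'$ of $\varkappa\circ\det$. Take $\mathcal K'=\mathcal K\cap H'$. By (4.4.2), $[\pi]_u$ is non-zero and independent of $u$.

By 4.3, $R(\pi)$ and $\Lambda$ have a common constituent on $\mathcal K'$. The tame character $\varkappa\circ\det$ is trivial on $J$, so $\Lambda$ occurs in $R(\varkappa^i\pi)$ for some $i$. Thus $\mathbf I_F(\tau)\cong\varkappa^i\pi$, and this representation has base change $\Pi$. ∎

## 6. Main Theorem and the finite table

### 6.1

We prove the Wild Comparison Theorem. The assertion that $\mathbf I(\tau)$ is irreducible and cuspidal is 3.3(1).

Let $T/F$ be a finite tame Galois extension such that $ET/T$ is a tower of cyclic extensions. Such a field exists. For example, one may take the maximal tame subextension of the normal closure of $E/F$, over which the normal closure is a $p$-extension.

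Refine $ET/T$ into cyclic steps of degree $p$, and start from $\mathbf I_{ET}(\tau_T)=\tau_T$. Repeated use of 5.1 shows that $\mathbf I_T(\tau_T)$ has Langlands parameter
$$\mathrm{Ind}_{ET/T}\big((\chi\otimes\rho)|_{\mathcal W_{ET}}\big)=\sigma|_{\mathcal W_T}.$$
Since $\mathbf I_T(\tau_T)$ is cuspidal, $\sigma|_{\mathcal W_T}$ is irreducible. This holds for arbitrarily large tame $T$, so $\sigma$ is totally wild.

Let $\sigma'$ be the parameter of $\mathbf I_F(\tau)$. The extension $T/F$ is a tower of cyclic extensions of prime degree. Repeated use of 5.2 gives $\sigma'|_{\mathcal W_T}\cong\sigma|_{\mathcal W_T}$. Hence $\sigma\cong\nu\otimes\sigma'$ for a character $\nu$ of $\mathrm{Gal}(T/F)$.

By (2.4.3), the central character of $\mathbf I_F(\tau)$ is
$$d_{E/F}^{\,m}\cdot\det(\chi\otimes\rho)|_{F^\times}=\det\sigma .$$
So $\nu^n=1$. A tame character of $p$-power order is unramified.

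Finally, suppose that $E/F$ is a tower of extensions of degree $p$. The normal closure of each step is solvable, so its Galois group lies in $\mathbb F_p\rtimes\mathbb F_p^\times$. Let $T/F$ be the maximal abelian extension of exponent dividing $p-1$. For any totally wildly ramified extension $K/F$, the field $TK$ is the corresponding extension of $K$. So every step becomes cyclic over $T$. Since $p$ does not divide $[T{:}F]$, we get $\nu=1$. ∎

The Finiteness Theorem follows from this and 1.3.

### 6.2

We show how the endo-classes in the finite table can be computed, without using local constants of pairs. The strategy is that of [3]. We make its inductive step explicit.

Let $K/F$ be cyclic of degree $p$, and let $\sigma=\mathrm{Ind}_{K/F}\,\sigma_K$ be totally wild. Let $I$ be an Iwahori subgroup of $G$. By [9], $\pi={}^L\sigma$ is compactly induced from a representation $\lambda$ of the normalizer of $I$, and $\lambda|_I$ is irreducible. Let $\mathcal X$ be the coset of $I$ in its normalizer on which the determinant is a prime element of $F$.

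Take $\varkappa$, $\Phi$ and $\Theta^\varkappa$ as in 5.1. Each $x\in\mathcal X$ has an Eisenstein characteristic polynomial, and it normalizes no other Iwahori subgroup. The operator $\Phi$ preserves the $\lambda$-isotypic space of $\pi$, which is $\lambda$ itself. Mackey's formula therefore gives
$$\Theta_\pi(x)=\mathrm{tr}\,\lambda(x),\qquad\Theta^\varkappa(x)=\mathrm{tr}\,\lambda(x)\Phi,\qquad x\in\mathcal X .$$
The function $\Theta^\varkappa$ vanishes at $x$ unless $x$ is conjugate into $G_K$. In that case it is given by (5.1.1), in terms of the character of ${}^L\sigma_K$ at elements with Eisenstein characteristic polynomial.

**Proposition.** *For $u\in I$, the function*
$$x\longmapsto\int_I\varkappa(\det g)^{-1}\,\Theta^\varkappa(x\,gug^{-1})\,dg,\qquad x\in\mathcal X,$$
*is a multiple of $\Theta_\pi|_{\mathcal X}$. For some $u$, it is a non-zero multiple.*

*Proof.* Put $M=\int_I\varkappa(\det g)^{-1}\lambda(gug^{-1})\,dg$. The operator $M\Phi$ commutes with $\lambda(I)$, so it is scalar. Its trace is $\mathrm{tr}\,\lambda(u)\Phi$. This is non-zero for some $u$, because $\lambda(I)$ spans the endomorphisms of $\lambda$. The function in the statement is $\mathrm{tr}\,\lambda(x)M\Phi$. ∎

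The integral is a finite sum. The function $\Theta_\pi|_{\mathcal X}$ is non-zero, and its left $I$-translates span a multiple of $\lambda|_I$ or of its dual, according to convention. So any non-zero multiple of it determines $\lambda|_I$, and with it the endo-class of $\pi$.

Now let $\rho$ be an entry of the table, defined over $E$. Over a suitable finite tame extension $T/E$, it is induced from a character along a tower of cyclic extensions of degree $p$. Applying the proposition along this tower gives the endo-class of ${}^L(\rho|_{\mathcal W_T})$. By [5, 6.2], the endo-class of ${}^L\rho$ is the one of which this is a $T/E$-lift.

This procedure gives no closed form, and its length grows with the conductor. The Finiteness Theorem shows that, for given $F$ and $n$, it need only be carried out finitely many times.
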